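\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\TS}{\mathrm{TS}}
\newcommand{\one}{\mathbf 1}

\title{Markets for Multidimensional Screening:\\ Optimal Segmentation and the Limits of Surplus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much surplus consumers can obtain when a monopolist screens multidimensional tastes and also observes market segments. In the Rochet--Chon\'e model with quadratic cost, consumer surplus under any segmentation is at most the minimum, over unsegmented mechanisms, of information rent plus one half of deadweight loss. In regular markets this bound is attained, and a parallel formula gives the largest consumer surplus at every feasible profit. The seller needs only a scalar signal, and her menus differ only by a fixed fee. An optimal stopping argument shows that, under private values, every Gaussian market is regular, as are uniform boxes with a vertex at the origin and a nonparametric class of correlated log-concave markets. When the type distribution can itself be chosen and costs are homothetic within product lines, the surplus frontier in any dimension is a sum of one-dimensional frontiers.
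\end{abstract}

\section{Introduction}

Most products have several attributes, and buyers disagree about which ones matter. A seller responds with a menu of designs and prices. If she also holds data on her customers, she shows different menus to different groups. What buyers gain from trade therefore depends on the population behind each menu. The limits of this dependence are now well understood when tastes are one-dimensional. \citet{BBM} and \citet{BHW} divide a given population into segments, and \citet{Kyr} chooses the population freely. Their methods rest on an ordering of types, which tells us which incentive constraints bind. With multidimensional tastes there is no such ordering, and even the seller's problem in a single market has rarely been solved. This paper studies both design problems in arbitrary dimension.

Our first main result concerns segmentation in the model of \citet{RC}, where utility is linear in attributes and cost is quadratic. For a mechanism $M$ that ignores segments, let $R(M)$ be its expected information rent and $D(M)$ its deadweight loss. With a single indivisible good, \citet{BBM} show that consumers can capture everything the unsegmented monopolist leaves behind, which is $\min_M\{R+D\}$. We show that in regular multidimensional markets
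\begin{equation}\label{eq:headline}
 \max_{\text{segmentations}}\CS=\min_M\Big\{R(M)+\tfrac12D(M)\Big\}.
\end{equation}
The left side is an optimization over distributions of distributions, with a multidimensional screening problem inside each. The right side is one convex program. It is an upper bound in every market, regular or not. Replacing $\frac12$ by a weight $\lambda$ between zero and one traces the greatest consumer surplus at every feasible profit, from perfect discrimination to no discrimination.

The solution has a simple form. At the consumer optimum, each buyer receives the midpoint of her first-best product and the product she would get from the minimizing mechanism in \eqref{eq:headline}. This allocation is unique and does not depend on her segment. It is implemented by cutting the type space into curves. The seller is told one number about each buyer, which she charges as an access fee on top of a common tariff.

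Regularity says that the program on the right of \eqref{eq:headline} needs no ironing. Because ironing is common in several dimensions, this requirement needs a foundation in primitives. Our second result supplies one. We write the solution as the value of an optimal stopping problem for a diffusion whose stationary law is the market, and use that representation to prove convexity. Under private values, every Gaussian market is regular, whatever its dimension, mean, and covariance. So is every log-concave market satisfying a curvature bound, and so is the uniform distribution on a box with a vertex at the origin. The same formula solves the ordinary, unsegmented screening problem for these markets. In all of them the consumer-optimal segmentation eliminates exclusion and strictly raises both consumer surplus and profit.

Our third result lets the market itself be chosen. We allow any number of product lines, each with any number of attributes, a homothetic cost, and a type-dependent cost component. The largest consumer surplus at each profit is then the same as in a collection of one-dimensional economies, one per line. In the two cases where \citet{Kyr} describes the whole one-dimensional surplus set, we obtain the whole multidimensional set. His description of optimal markets thus applies to environments in which the seller's problem cannot be solved market by market.

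The segmentation result has limits. It uses quadratic cost, it does not describe the lowest consumer surplus at a given profit, and an example shows that the bound can be unattainable without regularity.

\subsection{Related literature}

The closest paper on segmentation is \citet{BHW}, who find the consumer-optimal segmentation in the model of \citet{MR} with scalar values and general convex costs. They show that a given value receives the same quality in every segment. Under log-concavity, their segments are nested intervals whose menus differ by a fixed fee. In one dimension our construction yields segments of this kind. Their proof uses majorization of inverse hazard rates, which requires ordered types. \citet{HS22} ask when the benchmark of \citet{BBM} remains attainable with several products, and \citet{HS23} show that some segmentation generically improves on none. Neither paper determines the optimum when screening makes the benchmark unattainable. To our knowledge, formula \eqref{eq:headline} is new, and no earlier work identifies the frontier for such a market with multidimensional types.

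The composition problem comes from \citet{CoSz} for a single good and from \citet{Kyr} for screening. Section~\ref{sec:geometry} uses the reconstruction equation of the latter paper. \citet{BHM} derive sharp bounds on surplus shares for scalar values and isoelastic costs. For quadratic cost, their frontier is what our bound gives when $M$ is the mechanism that sells nothing. \citet{DR} reduce buyer-optimal learning with several goods to one dimension when costs are zero and the prior is exchangeable.

Several of our tools have precedents in multidimensional screening. Rays and cost-based tariffs appear in \citet{Arm}. Decomposing a market into paths is the method of \citet{HH}, and \citet{Car} builds a worst-case distribution from a process run for an exponential time. \citet{RC} give the first-order conditions that our definition of regularity specializes. \citet{MRZ} study the link with the obstacle problem and find no bunching on the unit square, which corresponds to the case $n=2$, $\lambda=1$ of Theorem~\ref{thm:regular}(c). Proving convexity of a value function by differentiating a stochastic flow is an idea from option pricing \citep{EJS}.

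\section{Model}\label{sec:model}

\subsection{Preferences, cost, and total surplus}

A buyer has a private type $\theta\in\R^n$. A product is a vector $x$ in a closed convex cone $X\subseteq\R^n$, such as $\R^n$ or $\R^n_+$. If product $x$ is sold at price $p$, the buyer and the seller receive
\[
 \theta\cdot x-p\qquad\text{and}\qquad p-m(\theta)\cdot x-C(x).
\]
Outside options are zero. The net value is $\nu(\theta)=\theta-m(\theta)$, so total surplus is $\nu(\theta)\cdot x-C(x)$. Values are \emph{private} if $m\equiv0$. A \emph{market} is a distribution $G$ of types. Section~\ref{sec:frontier} uses the first of the following specifications and Section~\ref{sec:geometry} the second.

\begin{assumption}[Quadratic cost]\label{ass:quad}
The cost is $C(x)=|x|^2/2$. The net value is Lipschitz and $\nu=\nabla N$ for a convex function $N$ with $N(0)=0$ and $\nu(0)=0$. The market has a finite second moment, and $\nu(\theta)\in X$ almost surely.
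\end{assumption}

The first-best product is then $\nu(\theta)$, and convexity of $N$ says that it is implementable. Under private values, $N(\theta)=|\theta|^2/2$. Any positive definite quadratic cost can be brought to the form $|x|^2/2$ by a linear change of variables.

\begin{assumption}[Homothetic product lines]\label{ass:hom}
Products and types split into blocks $j=1,\dots,\ell$, with $X=\prod_jX_j$ and $C(x)=\sum_jc_j(\|x_j\|_j)$. Each $\|\cdot\|_j$ is continuous, convex, positively homogeneous, and positive on $X_j\setminus\{0\}$. Write
\[
 r_j(\theta_j)=\max\{\theta_j\cdot z:\ z\in X_j,\ \|z\|_j\le1\}.
\]
\begin{enumerate}[label=(\alph*)]
\item Each $c_j$ is $C^1$ on $[0,\infty)$ and $C^2$ on $(0,\infty)$, with $c_j(0)=c_j'(0)=0$, $c_j''>0$, $c_j'(\infty)=\infty$, and $c_j(2y)\le K(1+c_j(y))$ for some $K$.
\item Block $j$ of $m(\theta)$ is $(\mu_j(r_j)/r_j)\theta_j$, or zero if $r_j=0$. Here $\mu_j$ is $C^2$, $\mu_j(0)=0$, and $0\le\mu_j'\le\bar\mu<1$.
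\item Types lie in a compact set $\Theta$ on which $r_j\in[\underline r_j,\bar r_j]$, where $0\le\underline r_j<\bar r_j$. There are vectors $\omega_j$ with $r_j(\omega_j)=1$ such that $(a_1\omega_1,\dots,a_\ell\omega_\ell)\in\Theta$ whenever $a_j\in[\underline r_j,\bar r_j]$ for all $j$.
\end{enumerate}
\end{assumption}

We call $x_j/\|x_j\|_j$ the \emph{design} and $\|x_j\|_j$ the \emph{quality} in line $j$. The index $r_j$ is the buyer's value per unit of quality for her favorite design. With one line, the assumption covers every positive convex cost that is homogeneous of degree above one, on any compact type set that is star-shaped about the origin. With two scalar lines, it covers the square $[a,a+1]^2$ of \citet{RC}.

\subsection{Timing, segmentation, and outcomes}

A \emph{segmentation} of $G$ is a random pair $(s,\theta)$ with $\theta\sim G$ and a label $s$ in a standard Borel space. The seller observes $s$ and offers a menu, from which the buyer chooses. A \emph{mechanism} is a Borel map $(x,p)$, defined on a set of pairs $(s,\theta)$ of probability one, with $\E[C(x)+|p|]<\infty$. Its rent $U=\theta\cdot x-p$ must satisfy
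\begin{equation}\label{eq:IC}
 U(s,\theta)\ge0,\qquad U(s,\theta')\ge U(s,\theta)+(\theta'-\theta)\cdot x(s,\theta)
\end{equation}
on that set. A mechanism is \emph{uniform} if it does not depend on $s$. The seller maximizes expected profit.\footnote{An optimum exists. Along a maximizing sequence, $x$ and $U$ are bounded in $L^1$. By the theorem of \citet{Kom}, the Ces\`aro averages of a subsequence converge almost surely. The limit satisfies \eqref{eq:IC}. It is optimal by concavity and Fatou's lemma, because profit from each buyer is at most her first-best surplus.} An \emph{outcome} is a segmentation together with an optimal mechanism. Its payoffs are
\[
 \CS=\E U,\qquad \Pi=\E[\nu\cdot x-C(x)-U],\qquad \TS=\CS+\Pi .
\]

\subsection{Screening a given segmentation}

Two lemmas, valid under either assumption, replace the usual virtual value calculus. Write $C'(x;y)$ for the derivative of $C$ at $x$ in direction $y$.

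\begin{lemma}[Necessary conditions]\label{lem:foc}
If $(x,p)$ is optimal for a segmentation and $(y,p')$ is any mechanism for it, then
\[
 \E[p'-m\cdot y]\le\E\,C'(x;y),\qquad \Pi=\E[C'(x;x)-C(x)].
\]
\end{lemma}

The seller could add a small multiple of another mechanism to her own, or rescale her own. Neither change can pay. We shall apply this with uniform $(y,p')$, so that the resulting restriction holds for all segmentations at once.

\begin{lemma}[Segments that are curves]\label{lem:curve}
Suppose $\theta=\gamma_s(T)$, where $T$ is a unit exponential variable independent of $s$ and each $\gamma_s$ is a locally Lipschitz curve. Put $b=\dot\gamma_s(T)$. Suppose $|\gamma_s(T+\delta)-\gamma_s(T)|\le\delta Y$ for $0<\delta\le1$, with $Y$ square integrable under Assumption~\ref{ass:quad} and bounded under Assumption~\ref{ass:hom}. Then a mechanism with allocation $y$ earns at most $\E[(\nu-b)\cdot y-C(y)]$.
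\end{lemma}

Thus the velocity $b$ acts as an inverse hazard rate, and $\nu-b$ as a virtual value.

\section{Optimal Segmentation and the Pareto Frontier}\label{sec:frontier}

Maintain Assumption~\ref{ass:quad} and fix the market $G$. First-best surplus is $S=\frac12\E|\nu|^2$. For a uniform mechanism $M$ with allocation $y$, let $R(M)$ be its expected rent and $D(M)=\frac12\E|\nu-y|^2$ its deadweight loss. Define
\[
 \Lambda(\lambda)=\inf_M\{R(M)+\lambda D(M)\},\qquad 0<\lambda\le1 .
\]
The profit of $M$ is $S-R(M)-D(M)$, so the unsegmented monopoly profit is $\Pi^*=S-\Lambda(1)$. For $\lambda<1$, the program describes a seller who dislikes leaving rent more than she dislikes wasting surplus. A differentiable convex $u\ge0$ defines the uniform mechanism with rent $u$ and allocation $\nabla u$.

\begin{definition}[Regularity]\label{def:regular}
A market with a density is \emph{$\lambda$-regular} if there are a convex function $u_\lambda:\R^n\to[0,\infty)$ and a probability measure $\sigma$ concentrated on $\{u_\lambda=0\}$ with the following properties. The gradient $\nabla u_\lambda$ is locally Lipschitz, grows at most linearly, and lies in $X$ almost surely. Moreover, with $b=\lambda(\nu-\nabla u_\lambda)$,
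\begin{equation}\label{eq:regular}
 \int(\zeta-b\cdot\nabla\zeta)\,dG=\int\zeta\,d\sigma\qquad\text{for all }\zeta\in C_c^\infty(\R^n).
\end{equation}
The market is \emph{regular} if it is $\lambda$-regular for every $\lambda\in(0,1]$.
\end{definition}

Equation \eqref{eq:regular} is the first-order condition for $\Lambda(\lambda)$ when only participation constraints have multipliers. With one dimension, private values, and density $g$, it gives $u_\lambda'=\theta-(1-G)/(\lambda g)$ above the exclusion region. Convexity of $u_\lambda$ is then monotonicity of a weighted virtual value.

\begin{theorem}[The consumer surplus frontier]\label{thm:main}
Maintain Assumption~\ref{ass:quad}.
\begin{enumerate}[label=(\roman*)]
\item Let $\beta<1$ and $\lambda=(1-\beta)/(2-\beta)$. In every market, every outcome satisfies
\begin{equation}\label{eq:bound}
 \CS+\beta\Pi\le\beta S+(1-\beta)\Lambda(\lambda).
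\end{equation}
\item Let $G$ be $\lambda$-regular. Then $u_\lambda$ attains $\Lambda(\lambda)$; write $R_\lambda$ and $D_\lambda$ for its rent and loss. There is an outcome with allocation
\[
 x_\lambda(\theta)=(1-\lambda)\nu(\theta)+\lambda\nabla u_\lambda(\theta)
\]
and payoffs
\[
 \CS_\lambda=R_\lambda+2\lambda(1-\lambda)D_\lambda,\qquad
 \Pi_\lambda=S-R_\lambda-\lambda(2-\lambda)D_\lambda .
\]
Its label is a number $s\ge0$, and the seller charges $P_\lambda(x)+s$ for a tariff $P_\lambda$ common to all segments. If $\lambda<1$, this outcome attains \eqref{eq:bound}, and every outcome that does so has allocation $x_\lambda$ almost surely. If $\lambda=1$, the label is zero.
\item Let $G$ be regular, and put $x_0=\nu$ and $(\CS_0,\Pi_0)=(0,S)$. The attainable profits are $\{\Pi_\lambda:0\le\lambda\le1\}=[\Pi^*,S]$. At profit $\Pi_\lambda$, the greatest consumer surplus is $\CS_\lambda$, and it requires allocation $x_\lambda$. The Pareto frontier is
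\[
 \{(\CS_\lambda,\Pi_\lambda):0\le\lambda\le\tfrac12\}.
\]
\end{enumerate}
\end{theorem}

Taking $\beta=0$ gives \eqref{eq:headline}. Since $\frac12\Lambda(1)\le\Lambda(\frac12)\le\Lambda(1)$, a regular market satisfies
\[
 \tfrac12(S-\Pi^*)\le\max\CS\le S-\Pi^* .
\]
Screening therefore costs consumers at most half of the single-good benchmark, however many attributes the product has.

\subsection{Proof outline and discussion of structural properties}

\paragraph{Why deadweight loss is discounted.}
With quadratic cost, Lemma~\ref{lem:foc} says that every outcome and every uniform mechanism $M$ with allocation $y$ satisfy
\begin{equation}\label{eq:quadfoc}
 \Pi=\tfrac12\E|x|^2,\qquad \CS=\E[(\nu-x)\cdot x],\qquad \E[(\nu-x)\cdot y]\le R(M).
\end{equation}
Consumer surplus is the product of the distortion and the allocation. It vanishes when the buyer is served efficiently and also when she is excluded. Split $x$ into $y$ and $x-y$. The first part contributes at most $R(M)$. The second contributes $\E[(\nu-x)\cdot(x-y)]$, which is largest when $x$ is the midpoint of $\nu$ and $y$. Its value there is $D(M)/2$. Consumers can recover only half of the waste, because some distortion must remain to generate their rents.

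\paragraph{Why the segments are curves.}
To attain the bound, we need the seller to choose the distortion $b=\lambda(\nu-\nabla u_\lambda)$. Draw a starting type $\xi$ from $\sigma$, and move it along the vector field $b$ for an exponential time. Equation \eqref{eq:regular} implies that the resulting type has law $G$. Revealing $\xi$ to the seller is therefore a segmentation. By Lemma~\ref{lem:curve}, the virtual value in each segment is $\nu-b=x_\lambda$.

\paragraph{Why one number suffices.}
The allocation $x_\lambda$ is the gradient of the convex function $W=(1-\lambda)N+\lambda u_\lambda$. One tariff therefore implements it on every curve, and no incentive constraint within a curve is violated. The seller adds the largest fee that the starting type will accept, namely $W(\xi)$. Curves with equal fees can be merged without changing her choice. Rounding the fee gives finite segmentations whose payoffs converge to the frontier, as we verify in Appendix~\ref{app:main}.

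\subsection{Regular markets}

\begin{theorem}[Regular markets and optimal stopping]\label{thm:regular}
Each of the following markets is regular.
\begin{enumerate}[label=(\alph*)]
\item $X=\R^n$, the market is Gaussian with any mean and any positive definite covariance $\Sigma$, and $\nu(\theta)=A\theta$. Here $A$ is symmetric positive definite and $A\Sigma+\Sigma A$ is positive semidefinite, as holds under private values.
\item $X=\R^n$, values are private, and the density is $e^{-\psi}$. The function $\psi$ is $C^3$, has bounded second and third derivatives, and satisfies
\begin{equation}\label{eq:curv}
 |\theta|\,\big|\nabla^3\psi(\theta)[e,e,\cdot\,]\big|\le2\,\nabla^2\psi(\theta)[e,e]\qquad\text{for all }\theta,e\in\R^n.
\end{equation}
\item $X=\R^n$ or $\R^n_+$, values are private, and the market is uniform on $\prod_i[0,\bar\theta_i]$.
\end{enumerate}
In cases (a) and (b), write the density as $e^{-\psi}$, and let $Z^\theta$ solve $dZ_t=-\nabla\psi(Z_t)\,dt+\sqrt2\,dB_t$ from $Z_0=\theta$, where $B$ is a Brownian motion. Then
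\begin{equation}\label{eq:stop}
 u_\lambda(\theta)=\sup_\tau\E\big[N(\theta)-N(Z_\tau^\theta)-\tau/\lambda\big],
\end{equation}
where $\tau$ ranges over bounded stopping times.
\end{theorem}

Condition \eqref{eq:curv} requires log-concavity and limits how fast the curvature of the log density changes. It needs neither independence nor symmetry. For example, it holds for a Gaussian density reweighted by $e^{\varepsilon\chi}$ whenever $\chi$ is $C^3$, both $\nabla^2\chi$ and $(1+|\theta|)\nabla^3\chi$ are bounded, and $\varepsilon$ is small.

Formula \eqref{eq:stop} explains why no ironing occurs. In the Gaussian case, $Z_t^\theta$ is an affine function of $\theta$ whose linear part does not increase $N$. For each stopping rule, the payoff in \eqref{eq:stop} is thus convex in $\theta$, and so is the supremum. In case (b), the flow is nonlinear. Optimality of the stopping rule bounds the additional term by the left side of \eqref{eq:curv}. At $\lambda=1$, the formula gives the rent schedule of the unsegmented monopolist, who excludes exactly the types at which it is optimal to stop immediately.

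\begin{corollary}\label{cor:gain}
In the markets of Theorem~\ref{thm:regular}, the unsegmented monopolist excludes a positive mass of buyers. The consumer-optimal segmentation serves almost every buyer and gives distinct types distinct products. It strictly raises both consumer surplus and profit, but leaves consumer surplus strictly below $S-\Pi^*$.
\end{corollary}

\subsection{Why a regularity condition is needed}

\begin{example}\label{ex:three}
Let $X=\R^2$, let values be private, and give equal probability to $\theta^0=(1,\frac14)$, $\theta^1=(2,0)$, and $\theta^2=(0,1)$. Then $\Lambda(\frac12)=|\theta^0|^2/12$, but no outcome gives consumers this much.
\end{example}

The bound would require type $\theta^0$ to receive $\theta^0/2$. The seller chooses that product only if type $\theta^2$ is tempted by it. But $\theta^2$ values it so little that it would have to be very cheap, and the seller would then raise its price. Appendix~\ref{app:main} gives the details.

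\section{Geometry of the Surplus Set}\label{sec:geometry}

We now let the market vary and maintain Assumption~\ref{ass:hom}. Let $\mathcal V(\Theta)$ be the set of pairs $(\CS,\Pi)$ generated by unsegmented markets on $\Theta$. Let $\mathcal K(\Theta)$ be the set generated by all segmentations of all such markets. For each line $j$, consider the scalar economy with types $r\in[\underline r_j,\bar r_j]$, utility $ry-p$ from quality $y$, and cost $\mu_j(r)y+c_j(y)$. This is the economy of \citet{Kyr}. Denote its single-market surplus set by $\mathcal V_j$.

\begin{theorem}[The surplus set in any dimension]\label{thm:set}
Maintain Assumption~\ref{ass:hom}.
\begin{enumerate}[label=(\roman*)]
\item The sets $\mathcal V(\Theta)$, $\mathcal K(\Theta)$, and $\mathcal V_1+\dots+\mathcal V_\ell$ contain the same profit levels and have the same maximum consumer surplus at each. An unsegmented market supported on a curve attains this maximum.
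\item If every line has $\underline r_j=0$ or $\mu_j\equiv0$, then
\[
 \mathcal V(\Theta)=\mathcal K(\Theta)=\mathcal V_1+\dots+\mathcal V_\ell,
\]
and this set is convex.
\item Suppose $\ell=1$, and $c_1$ is $C^3$ on $(0,\infty)$ with $-yc_1'''(y)/c_1''(y)<2$. Consider any outcome that is Pareto efficient in $\mathcal K(\Theta)$. The index $r_1$ is distributed as the unique scalar market with the same payoffs. Almost every buyer receives a favorite design, at the quality that the scalar market assigns to her index.
\end{enumerate}
\end{theorem}

\paragraph{Why further dimensions do not help consumers.}
Whatever menu she offers, the seller could also sell a little more of any design in line $j$ at a price of $k$ per unit of quality. Exactly the buyers with $r_j\ge k$ would accept. Since this cannot pay, their average marginal cost must be at least $k$. Regular scalar markets meet these inequalities with equality, and so have the highest values compatible with a given distribution of qualities. Mismatched designs only reduce total surplus further. Profit depends on the distribution of qualities alone, so the difference falls on consumers.

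Part (iii) carries Theorem~1 of \citet{Kyr} to any dimension. Efficient markets exclude no positive mass, separate distinct indices, and have an atom at the highest index. This contrasts with the exclusion that \citet{Arm} finds in given multidimensional markets.

\paragraph{A sharp constant.}
Take $C(x)=|x|^2/2$, $X=\R^n$, private values, and the unit ball as $\Theta$. At zero weight on profit, the system in \citet[Section~5.1.1]{Kyr} is $\dot Q=(Q-A)/2$ and $\dot A=(Q+A)/2$, with initial value $A=0$ and terminal value $(Q,A)=(1,1)$. Hence $Q+iA=\sqrt2\,e^{-\pi/4}e^{(1+i)t/2}$ for $0\le t\le\pi/2$, and
\[
 \max\CS=\int_0^{\pi/2}e^{-t}\,\frac{Q^2-A^2}{4}\,dt=\tfrac12e^{-\pi/2}.
\]
In every dimension, market, and segmentation, consumers thus obtain at most $e^{-\pi/2}\approx20.8\%$ of the highest feasible first-best surplus, and this share is attained.

\section{Conclusion}

The limits of surplus under multidimensional screening can be found without solving the seller's problem in every market. Her inability to gain by adding a uniform mechanism bounds all outcomes at once, and markets supported on curves attain the bound. For a given regular market with quadratic cost, this yields the whole consumer surplus frontier and an implementation by personalized fees. For a freely chosen market with homothetic costs, it reduces the problem to one dimension. The frontier of an irregular market remains open. Example~\ref{ex:three} shows that it depends on deviations that differ across segments.

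\section*{\LARGE Appendix}
\appendix

Throughout, $K$ denotes a finite constant that may change from line to line.

\section{Screening a Given Segmentation}

\begin{proof}[Proof of Lemma~\ref{lem:foc}]
Under either assumption, $C$ is convex and $C(2x)\le K(1+C(x))$. Since \eqref{eq:IC} is linear in $(x,p)$, mechanisms form a convex cone. Comparing $(x,p)$ with $(x+\varepsilon y,p+\varepsilon p')$ gives
\[
 \E[p'-m\cdot y]\le\E\,\frac{C(x+\varepsilon y)-C(x)}{\varepsilon}.
\]
The quotients are integrable and decrease to $C'(x;y)$ as $\varepsilon\downarrow0$. Monotone convergence proves the first claim.

Next, $a\mapsto a\,\E[p-m\cdot x]-\E\,C(ax)$ is maximized at $a=1$. The function $a\mapsto C(ax)$ is convex and differentiable at one. For $a\in[0,2]$, its difference quotients there lie between $C(x)$ and $C(2x)-C(x)$. Dominated convergence gives $\E[p-m\cdot x]=\E\,C'(x;x)$, which is the second claim.
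\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:curve}]
The law of $(s,T+\delta)$ has density at most $e^\delta$ with respect to that of $(s,T)$. Hence $(s,\gamma_s(T+\delta))$ lies in the domain of the mechanism almost surely, and its expected rent is at most $e^\delta\E U$. By \eqref{eq:IC},
\[
 (e^\delta-1)\E U\ge\E\big[y\cdot(\gamma_s(T+\delta)-\gamma_s(T))\big].
\]
Divide by $\delta$ and let $\delta\downarrow0$. The product $|y|Y$ is integrable under either assumption, so $\E U\ge\E[b\cdot y]$. Profit is $\E[\nu\cdot y-C(y)]-\E U$.
\end{proof}

\section{Optimal Segmentation and the Pareto Frontier}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{1. The bound.}
Take an outcome with allocation $x$ and a uniform mechanism with allocation $y$, rent $R$, and loss $D$. Put $z=(1-\lambda)\nu+\lambda y$ and $\Delta=R-\E[(\nu-x)\cdot y]$. By \eqref{eq:quadfoc}, $\Delta\ge0$. Since $(2-\beta)\lambda=1-\beta$ and $(2-\beta)(1-\lambda)=1$, the payoff formulas in \eqref{eq:quadfoc} give
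\[
 \CS+\beta\Pi+(1-\beta)\Delta
 =(2-\beta)\,\E\big[z\cdot x-\tfrac12|x|^2-\lambda\nu\cdot y\big]+(1-\beta)R .
\]
Complete the square in $x$, and use
\[
 \tfrac12|z|^2-\lambda\nu\cdot y=\tfrac12(1-2\lambda)|\nu|^2+\tfrac12\lambda^2|\nu-y|^2,\qquad (2-\beta)(1-2\lambda)=\beta .
\]
This yields the identity
\begin{equation}\label{eq:identity}
 \CS+\beta\Pi=\beta S+(1-\beta)(R+\lambda D)-(1-\beta)\Delta-\tfrac{2-\beta}{2}\,\E|x-z|^2 .
\end{equation}
Part (i) follows. If the uniform mechanism attains $\Lambda(\lambda)$, equality in \eqref{eq:bound} also forces $x=z$ almost surely.

\medskip\noindent\emph{2. Decomposing the market.}
Let $G$ be $\lambda$-regular and write $u=u_\lambda$. The field $b$ is locally Lipschitz with linear growth, so it has a locally Lipschitz flow $\Phi_t$, defined for all $t\in\R$. Let $\xi\sim\sigma$, and let $T$ be an independent unit exponential variable. We claim that $\theta=\Phi_T(\xi)$ has law $G$.

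Because $G$ has a density, mollification extends \eqref{eq:regular} to Lipschitz functions with compact support. For $\zeta\in C_c^\infty$ and $H>0$, one such function is
\[
 \zeta_H(\theta)=\int_0^He^{-t}\zeta(\Phi_t(\theta))\,dt .
\]
We have $\zeta_H(\Phi_h(\theta))=e^h\int_h^{H+h}e^{-t}\zeta(\Phi_t(\theta))\,dt$. Differentiating at $h=0$ gives
\[
 \zeta_H-b\cdot\nabla\zeta_H=\zeta-e^{-H}\zeta\circ\Phi_H
\]
wherever $\zeta_H$ is differentiable. Apply \eqref{eq:regular} to $\zeta_H$ and let $H\to\infty$. Then $\int\zeta\,dG=\E\,\zeta(\Phi_T(\xi))$, proving the claim.

If $f$ is $C^1$ and its gradient grows at most linearly, Fubini's theorem and $\Pr(T>t)=e^{-t}$ now give
\begin{equation}\label{eq:fubini}
 \E[f(\theta)-f(\xi)]=\E\int_0^T(b\cdot\nabla f)(\Phi_t(\xi))\,dt=\E[b\cdot\nabla f(\theta)].
\end{equation}

\medskip\noindent\emph{3. The seller's response.}
Use $\xi$ as the label. Put $W=(1-\lambda)N+\lambda u$, a nonnegative convex function with gradient $x_\lambda=\nu-b$. Consider the mechanism with allocation $x_\lambda(\theta)$ and rent $W(\theta)-W(\xi)$. It is incentive compatible because $W$ is convex.

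For participation, observe that $N-u$ has derivative $|b|^2/\lambda\ge0$ along the flow. As $u(\xi)=0$, this gives $N(\theta)-N(\xi)\ge u(\theta)\ge0$. Therefore $0\le W(\xi)\le W(\theta)\le K(1+|\theta|^2)$. Rents are thus nonnegative and prices are integrable.

By \eqref{eq:fubini}, expected rent is $\E[b\cdot x_\lambda]$, so profit is $\frac12\E|x_\lambda|^2$. Gronwall's inequality gives $|\Phi_\delta(\theta)-\theta|\le\delta K(1+|\theta|)$ for $\delta\le1$. By Lemma~\ref{lem:curve}, any mechanism with allocation $y$ earns at most
\begin{equation}\label{eq:loss}
 \E\big[x_\lambda\cdot y-\tfrac12|y|^2\big]=\tfrac12\E|x_\lambda|^2-\tfrac12\E|y-x_\lambda|^2 .
\end{equation}
The proposed mechanism is therefore optimal.

It depends on $\xi$ only through $s=W(\xi)=(1-\lambda)N(\xi)$. Every mechanism for the label $s$ is also one for the label $\xi$, so it remains optimal when the seller sees only $s$. Its prices are $P_\lambda(x)+s$, where $P_\lambda$ is the convex conjugate of $W$.

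\medskip\noindent\emph{4. Payoffs and attainment.}
Applying \eqref{eq:fubini} to $u$ gives
\begin{equation}\label{eq:slack}
 \E[(\nu-x_\lambda)\cdot\nabla u]=\E u=R_\lambda .
\end{equation}
Write $d=\nu-\nabla u$, so that $\nu-x_\lambda=\lambda d$ and $x_\lambda=\nabla u+(1-\lambda)d$. Then \eqref{eq:quadfoc} and \eqref{eq:slack} give the stated $\CS_\lambda$. Total surplus is $S-\lambda^2D_\lambda$, which gives $\Pi_\lambda$.

If $\lambda<1$, use this outcome and the mechanism $u$ in \eqref{eq:identity}. The last two terms vanish. Comparison with \eqref{eq:bound} shows that $u$ attains $\Lambda(\lambda)$ and that the outcome attains the bound. Step 1 gives uniqueness of the allocation. If $\lambda=1$, then $s=0$ and $W=u$. Thus $u$ is optimal in the unsegmented market and attains $\Lambda(1)$. This proves (ii).

\medskip\noindent\emph{5. The whole frontier.}
Perfect discrimination is an outcome with allocation $x_0$. Fix $\lambda,\lambda'\in[0,1]$. For $\lambda>0$, apply \eqref{eq:quadfoc} to the outcome $\lambda'$ and the mechanism $u_\lambda$, and subtract \eqref{eq:slack}. Since $\lambda\nabla u_\lambda=x_\lambda-(1-\lambda)\nu$,
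\[
 \E\big[(x_{\lambda'}-x_\lambda)\cdot(x_\lambda-(1-\lambda)\nu)\big]\ge0 .
\]
This also holds for $\lambda=0$. Adding the inequality with $\lambda$ and $\lambda'$ exchanged gives
\[
 \|x_{\lambda'}-x_\lambda\|_{L^2}\le|\lambda'-\lambda|\,\|\nu\|_{L^2}.
\]
Hence $\Pi_\lambda$ moves continuously from $S$ to $\Pi^*$. Every outcome has profit in $[\Pi^*,S]$, because the seller can ignore the label.

Consider an outcome with profit $\Pi_\lambda$. If $0<\lambda<1$, parts (i) and (ii) give $\CS\le\CS_\lambda$, with equality only if $x=x_\lambda$. If $\lambda=0$, profit $S$ forces $x=\nu$ and $\CS=0$. If $\lambda=1$, equations \eqref{eq:quadfoc} and \eqref{eq:slack} give $\E[x\cdot x_1]\ge\E|x_1|^2=\E|x|^2$, so $x=x_1$ and $\CS=\CS_1$.

For $0<\lambda\le\frac12$, the pair $(\CS_\lambda,\Pi_\lambda)$ is the only maximizer of $\CS+\beta\Pi$ for some $\beta\ge0$, so it is Pareto efficient. So is $(0,S)$. Conversely, an efficient pair has profit at least $\Pi_{1/2}$, since $\CS_{1/2}$ is the largest consumer surplus. By continuity its profit is $\Pi_\lambda$ for some $\lambda\le\frac12$, and it equals $(\CS_\lambda,\Pi_\lambda)$.
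\end{proof}

\paragraph{Finite segmentations.}
Replace $s$ by $s_k=\min\{k,\lfloor ks\rfloor/k\}$. Charging $P_\lambda(x)+s_k$ earns $\Pi_\lambda-\E[s-s_k]$. By \eqref{eq:loss}, the seller's optimal allocation $y_k$ for this label satisfies $\frac12\E|y_k-x_\lambda|^2\le\E[s-s_k]\to0$. Both payoffs converge by \eqref{eq:quadfoc}.

\begin{proof}[Verification of Example~\ref{ex:three}]
We have $\theta^0/2=(\theta^1-\theta^0)+\frac12(\theta^2-\theta^0)$. If a uniform mechanism gives $y$ to $\theta^0$, then \eqref{eq:IC} implies $3R\ge U(\theta^1)+\frac12U(\theta^2)\ge\theta^0\cdot y/2$. Therefore
\[
 3\big(R+\tfrac12D\big)\ge\tfrac12\theta^0\cdot y+\tfrac14|\theta^0-y|^2\ge\tfrac14|\theta^0|^2 .
\]
Equality holds for the mechanism that excludes $\theta^0$ and sells $\theta^i$ at price $|\theta^i|^2$ to type $\theta^i$, for $i=1,2$. By \eqref{eq:identity}, an outcome attaining the bound gives $\theta^0/2$ to $\theta^0$ and serves the other types efficiently.

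Take a segment containing $\theta^0$. Suppose $\theta^2$ is absent or strictly prefers her own contract to that of $\theta^0$. The seller can then move the product of $\theta^0$ slightly in direction $(\frac14,1)$, holding $U(\theta^0)$ fixed. This direction is orthogonal to $\theta^1-\theta^0$, so all constraints are preserved, and profit rises. Hence $\theta^2$ is present and indifferent, which gives $U(\theta^0)=U(\theta^2)+\frac{13}{32}$. If $\theta^1$ is present, then $U(\theta^1)\ge U(\theta^0)+\frac{15}{32}$. Both types would get less than $U(\theta^2)$ from the contract of $\theta^2$. The seller can therefore raise both of their prices by $\frac{13}{32}$, contradicting optimality.
\end{proof}

\section{Regular Markets}

Fix $\lambda\in(0,1]$ and put $\kappa=1/\lambda$. In cases (a) and (b), let $\widetilde N=N$. In case (c), let $\psi=0$ on $\R^n$, and let $\widetilde N(\theta)$ be half the squared distance from $\theta$ to the lattice $\prod_i2\bar\theta_i\mathbb Z$. Then $\widetilde N\le N$, with equality on the box. In each case, $Z^\theta$ is the diffusion in Theorem~\ref{thm:regular}. It has generator $\mathcal L=\Delta-\nabla\psi\cdot\nabla$, and its semigroup $\mathsf P_t$ is symmetric with respect to $e^{-\psi}d\theta$ \citep{BGL}.

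For a horizon $H$, define
\[
 V_H(\theta)=\inf_{\tau\le H}\E\big[\widetilde N(Z^\theta_\tau)+\kappa\tau\big],
\]
over stopping times of the Brownian filtration $(\mathcal F_t)$. We use the following standard facts, which hold for a Lipschitz drift and a continuous terminal cost of polynomial growth (\citealp[Section~3.1]{Kry}; \citealp[Section~2]{PS}). The value $V_H(\theta)$ is continuous in $(H,\theta)$. The first time $\tau_H$ at which $V_{H-t}(Z_t)=\widetilde N(Z_t)$ is optimal. The process $V_{H-t}(Z_t)+\kappa t$ is a submartingale, and it is a martingale when stopped at $\tau_H$.

We have $0\le V_H\le\widetilde N$, and $V_H$ decreases to a limit $V$ as $H\to\infty$. Put $u=N-V$, so that $0\le u\le N$. In cases (a) and (b), this is the function in \eqref{eq:stop}.

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
\emph{1. Convexity in cases (a) and (c).}
In case (a), $Z_t^\theta=e^{-t\Sigma^{-1}}\theta+Z_t^0$. The Hessian of $\theta\mapsto N(\theta)-N(Z_t^\theta)$ is
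\[
 A-e^{-t\Sigma^{-1}}Ae^{-t\Sigma^{-1}}
 =\int_0^te^{-h\Sigma^{-1}}\Sigma^{-1}(A\Sigma+\Sigma A)\Sigma^{-1}e^{-h\Sigma^{-1}}\,dh,
\]
which is positive semidefinite. In case (c), $N(\theta)-\widetilde N(\theta+\sqrt2B_t)$ is a maximum of affine functions of $\theta$, one for each lattice point. In both cases $N-V_H$ is a supremum of expectations of convex functions, and is convex.

\medskip\noindent\emph{2. Convexity in case (b).}
Fix $H$, $\theta$, and a direction $e$. Let $\tau=\tau_H$ be optimal at $\theta$, and write $Z=Z^\theta$. Keeping this stopping time fixed, define
\[
 F(\varepsilon)=N(\theta+\varepsilon e)-\E\big[N(Z_\tau^{\theta+\varepsilon e})+\kappa\tau\big].
\]
Then $F(\varepsilon)\le(N-V_H)(\theta+\varepsilon e)$, with equality at zero. We show that $F''(0)\ge0$.

The noise is additive, so each path is $C^2$ in its starting point. The first and second derivatives $Z_t'$ and $Z_t''$ with respect to $\varepsilon$ solve
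\[
 \frac{d}{dt}Z'_t=-\nabla^2\psi(Z_t)Z'_t,\qquad
 \frac{d}{dt}Z''_t=-\nabla^2\psi(Z_t)Z''_t-\eta_t,\qquad
 \eta_t=\nabla^3\psi(Z_t)[Z'_t,Z'_t,\cdot\,],
\]
with $Z_0'=e$ and $Z_0''=0$. By \eqref{eq:curv}, $\nabla^2\psi$ is positive semidefinite, so the homogeneous equation does not increase norms. Hence
\[
 |e|^2-|Z'_\tau|^2=\int_0^\tau2\nabla^2\psi(Z_t)[Z'_t,Z'_t]\,dt,\qquad
 |Z''_\tau|\le\int_0^\tau|\eta_t|\,dt .
\]
Both derivatives have deterministic bounds on $[0,H]$, uniformly in the starting point. We may therefore differentiate under the expectation:
\[
 F''(0)=\E\big[|e|^2-|Z'_\tau|^2-Z_\tau\cdot Z''_\tau\big]
 \ge\E\int_0^\tau\Big(2\nabla^2\psi(Z_t)[Z'_t,Z'_t]-|\eta_t|\,|Z_\tau|\Big)dt .
\]
On $\{\tau>t\}$, the martingale property gives
\[
 \E[N(Z_\tau)\mid\mathcal F_t]\le V_{H-t}(Z_t)\le N(Z_t).
\]
By Jensen's inequality, $\E[\,|Z_\tau|\mid\mathcal F_t]\le|Z_t|$ on that event. We may thus replace $|Z_\tau|$ by $|Z_t|$ in the lower bound for $F''(0)$. The integrand is then nonnegative by \eqref{eq:curv}.

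The continuous function $N-V_H$ consequently has a nonnegative lower second symmetric derivative at every point of every line. By Schwarz's criterion, it is convex.

\medskip\noindent\emph{3. The variational inequality.}
In all cases, $u$ is a finite limit of convex functions, so it is convex. Thus $V$ is locally Lipschitz, and $V_H\to V$ locally uniformly by Dini's theorem. Convexity and $0\le u\le K|\theta|^2$ show that $\nabla u$ grows at most linearly.

Letting $H\to\infty$ in the submartingale inequality gives $\mathsf P_hV-V+\kappa h\ge0$. Now take a compact subset of $\{V<\widetilde N\}$, and a bounded open neighborhood of it whose closure also lies in $\{V<\widetilde N\}$. Let $\hat\tau$ be the exit time from this neighborhood. For $h\le1$ and large $H$, we have $\tau_H\ge h\wedge\hat\tau$. The martingale property gives, in the limit,
\[
 V(\theta)=\E\big[V(Z_{h\wedge\hat\tau})+\kappa(h\wedge\hat\tau)\big].
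\]
By Cauchy--Schwarz, $|\mathsf P_hV-V+\kappa h|\le K\Pr(\hat\tau<h)^{1/2}=o(h)$, uniformly on the compact set.

For $\zeta\in C_c^2$, symmetry of the semigroup yields
\[
 \frac1h\int\zeta\,(\mathsf P_hV-V)\,e^{-\psi}
 =\frac1h\int_0^h\!\!\int(\mathsf P_tV)\,\mathcal L\zeta\,e^{-\psi}\,dt
 \;\longrightarrow\;\int V\,\mathcal L\zeta\,e^{-\psi}.
\]
Therefore, in the sense of distributions,
\begin{equation}\label{eq:VI}
 \mathcal LV+\kappa\ge0\ \text{ on }\R^n,\qquad \mathcal LV+\kappa=0\ \text{ on }\{V<\widetilde N\}.
\end{equation}
The first relation reads $\Delta u\le\kappa+\Delta N-\nabla\psi\cdot\nabla V$, and the right side is locally bounded. The distributional Hessian of $u$ is positive semidefinite, so a bound on its trace bounds every entry. Hence $\nabla u$ is locally Lipschitz, and \eqref{eq:VI} holds almost everywhere.

\medskip\noindent\emph{4. The measure $\sigma$.}
Define $d\sigma=(1+\lambda\mathcal LV)\,dG$. Since $\widetilde N=N$ on the support of $G$, \eqref{eq:VI} shows that $\sigma$ is nonnegative and concentrated on $\{u=0\}$. Integration by parts gives \eqref{eq:regular}, with $b=\lambda\nabla V=\lambda(\nu-\nabla u)$.

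In case (c), no boundary term appears. Indeed, $V$ is invariant under reflection in each face of the box, so its normal derivative vanishes there. Also, $u$ is convex and even in each coordinate, so $\nabla u\in\R^n_+$ on the box.

Finally, apply \eqref{eq:regular} to $\zeta(\theta/k)$, where $0\le\zeta\le1$ and $\zeta=1$ near zero. Because $b$ grows at most linearly, the gradient term is bounded uniformly in $k$ and tends to zero pointwise. Thus $\sigma$ has mass one.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gain}]
The measure $\sigma$ just constructed is absolutely continuous with respect to $G$. Hence $\{u_1=0\}$ has positive mass. On this set $u_1$ is minimized, so $x_1=\nabla u_1=0$. In contrast, $x_{1/2}$ is the gradient of a strictly convex function. It is injective and vanishes at no more than one type, so it differs from $x_1$ with positive probability. Theorem~\ref{thm:main}(ii) gives $\CS_{1/2}>\CS_1$. Step 5 of its proof shows that profit $\Pi^*$ requires allocation $x_1$, so $\Pi_{1/2}>\Pi^*$. Finally, $D_1>0$ implies $\Lambda(\frac12)\le R_1+\frac12D_1<S-\Pi^*$.
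\end{proof}

\section{Geometry of the Surplus Set}

We omit the index $j$ when discussing a single line. Put
\[
 w(r)=r-\mu(r),\qquad \bar w=w(\bar r),\qquad q=(c')^{-1},\qquad \pi(z)=zq(z)-c(q(z)).
\]
A \emph{profile} is a nondecreasing function $\phi:[0,1]\to[0,\bar w]$. We use three facts from \citet[Sections~2.5--2.6 and Appendix~A]{Kyr}.
\begin{enumerate}[label=(K\arabic*)]
\item For each profile, the reconstruction equation
\[
 (1-v)Q_\phi(v)=\int_v^1\big[\phi+\mu(Q_\phi)\big]
\]
has a unique solution with values in $[0,\bar r]$. It is nondecreasing and locally absolutely continuous, and $(1-v)Q_\phi'=w(Q_\phi)-\phi\ge0$ almost everywhere. The map $\phi\mapsto Q_\phi$ preserves pointwise order and is Lipschitz in the supremum norm.
\item Call $\phi$ \emph{feasible} if $Q_\phi(0)\ge\underline r$. Its profit is $\int_0^1\pi(\phi)$, and its total surplus is $\int_0^1[w(Q_\phi)q(\phi)-c(q(\phi))]$. Let $\mathcal A_j$ be the set of pairs $(\CS,\Pi)$ of feasible profiles. Then $\mathcal A_j\subseteq\mathcal V_j$, and each point of $\mathcal V_j$ is matched by a point of $\mathcal A_j$ with equal profit and weakly higher consumer surplus.
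\item The set $\mathcal V_j$ is compact.
\end{enumerate}
Write $\mathcal A=\mathcal A_1+\dots+\mathcal A_\ell$.

\begin{proof}[Proof of Theorem~\ref{thm:set}]
\emph{1. Every point of $\mathcal A$ lies in $\mathcal V(\Theta)$.}
Take feasible profiles $\phi_j$ with quantile functions $Q_j=Q_{\phi_j}$. Let $T$ be a unit exponential variable, put $v=1-e^{-T}$, and consider the market $\theta=(Q_j(v)\omega_j)_j$. It is supported on a curve in $\Theta$. Block $j$ of the velocity is $(w_j(Q_j)-\phi_j)\omega_j$, which is bounded, and block $j$ of $\nu-b$ is $\phi_j\omega_j$. Since $\omega_j\cdot y_j\le\|y_j\|_j$, Lemma~\ref{lem:curve} bounds profit by $\sum_j\int\pi_j(\phi_j)$.

Choose $z_j\in X_j$ with $\omega_j\cdot z_j=\|z_j\|_j=1$. Assign the product $x_j=q_j(\phi_j(v))z_j$ and the rent
\[
 U=\sum_j\int_0^vq_j(\phi_j)\,dQ_j .
\]
Outside a null set these are functions of $\theta$, because $\phi_j=w_j(Q_j)$ inside any interval on which $Q_j$ is constant. They satisfy \eqref{eq:IC} because $Q_j$ and $\phi_j$ are nondecreasing. By Fubini's theorem, $\E U=\E[b\cdot x]$, so this mechanism attains the profit bound. Its profit and total surplus are the sums of those in (K2).

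\medskip\noindent\emph{2. Restrictions on an arbitrary outcome.}
Take any outcome of any segmented market on $\Theta$. Let $\varphi_j=c_j'(\|x_j\|_j)$. It is integrable because $c'(y)\le c(y+1)\le K(1+c(y))$. Let $Q_j$ and $\phi_j$ now denote the quantile functions of $r_j$ and $\varphi_j$. Lemma~\ref{lem:foc} gives
\begin{equation}\label{eq:profit}
 \Pi=\sum_j\int_0^1\pi_j(\phi_j).
\end{equation}
The net value of $x_j$ is at most $w_j(r_j)\|x_j\|_j$. The rearrangement inequality therefore gives
\begin{equation}\label{eq:total}
 \TS\le\sum_j\int_0^1\big[w_j(Q_j)q_j(\phi_j)-c_j(q_j(\phi_j))\big].
\end{equation}

Fix a line and $k\ge0$. Consider the uniform mechanism that sells one unit of any design in this line at price $k$. Buyers with $r\ge k$ take a Borel selection $y$ of a favorite design, and the others take nothing. For those who buy, $m\cdot y=\mu(r)$ and $C'(x;y)\le\varphi$. Lemma~\ref{lem:foc} yields
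\[
 \E\big[(\varphi+\mu(r)-k)\one\{r\ge k\}\big]\ge0 .
\]
Given $v\in(0,1)$, take $k=Q(v)$ and $v'=\Pr(r<k)\le v$. By rearrangement, the average of $\phi+\mu(Q)$ over $[v',1]$ is at least $k$. This function is nondecreasing, so the same holds over $[v,1]$:
\begin{equation}\label{eq:tail}
 (1-v)Q(v)\le\int_v^1\big[\phi+\mu(Q)\big].
\end{equation}

\medskip\noindent\emph{3. Replacing the outcome by profiles.}
With multidimensional types, the marginal cost $\phi$ might exceed $\bar w$, so we first flatten it. Let $v^*$ be the first rank at which the average of $\phi$ over $[v^*,1]$ is at least $\bar w$, with $v^*=1$ if there is none. Let $\tilde\phi$ equal $\phi$ below $v^*$ and $\bar w$ from $v^*$ on. This is a profile. For $v<v^*$, continuity of tail averages gives $\int_v^1\tilde\phi=\int_v^1\phi$. Jensen's inequality gives $\int\pi(\tilde\phi)\le\int\pi(\phi)$.

Let $\delta=\sup_{0<v<1}(Q-Q_{\tilde\phi})^+(v)$. For $v\ge v^*$, we have $Q_{\tilde\phi}(v)=\bar r\ge Q(v)$. For $v<v^*$, subtracting the reconstruction equation from \eqref{eq:tail} gives $Q(v)-Q_{\tilde\phi}(v)\le\bar\mu\delta$. Since $\bar\mu<1$, it follows that $\delta=0$. Thus $Q_{\tilde\phi}\ge Q\ge\underline r$, and $\tilde\phi$ is feasible.

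The total surplus of $\tilde\phi$ is at least the corresponding term in \eqref{eq:total}. Below $v^*$, quality is unchanged and the index is weakly higher. Above $v^*$, the profile yields the first-best surplus of the highest index. The inequality is strict if $\phi>\bar w$ on a set of positive measure.

It remains to restore profit. For $a\in[0,1]$, put $\phi_j^a=(1-a)\tilde\phi_j+a\bar w_j$ in every line. By (K1), these profiles are feasible. Their total surplus is at least that of $\tilde\phi_j$, because the index rises and quality rises while staying at or below its new first-best level. Aggregate profit is continuous in $a$. It is at most $\Pi$ at $a=0$, by \eqref{eq:profit}, and equals $\sum_j\pi_j(\bar w_j)\ge\TS\ge\Pi$ at $a=1$. For some $a$ it equals $\Pi$. The resulting point of $\mathcal A$ has the original profit and weakly higher consumer surplus.

Thus $\mathcal A$ is contained in each of the three sets in (i), and matches each of their points in this sense. Together with (K3), this proves (i).

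\medskip\noindent\emph{4. Filling in the set.}
Suppose a line has $\underline r=0$ or $\mu\equiv0$. Take a feasible profile $\phi$ with profit $\bar p$, and define
\[
 \phi_a=\pi^{-1}\big((1-a)\pi(\phi)+a\bar p\big),\qquad 0\le a\le1 .
\]
Each $\phi_a$ is a profile with profit $\bar p$. If $\underline r=0$, it is automatically feasible. If $\mu\equiv0$, concavity of $\pi^{-1}$ and Jensen's inequality give
\[
 Q_{\phi_a}(0)=\int\phi_a\ge(1-a)\int\phi+a\pi^{-1}(\bar p)\ge\int\phi\ge\underline r .
\]
By (K1), consumer surplus is continuous in $a$. It is zero at $a=1$, where the profile is constant and $w(Q_{\phi_1})=\phi_1$.

Under the hypothesis of (ii), consumer surplus can therefore be lowered continuously to zero at fixed profit within each $\mathcal A_j$, and hence within $\mathcal A$. Step 3 and (K2) give $\mathcal K(\Theta)\subseteq\mathcal A$ and $\mathcal V_j=\mathcal A_j$. Step 1 gives $\mathcal A\subseteq\mathcal V(\Theta)\subseteq\mathcal K(\Theta)$, so the sets coincide. Finally, $\mathcal K(\Theta)$ is convex, since two outcomes can be combined under distinct labels.

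\medskip\noindent\emph{5. Efficient outcomes.}
Let $\ell=1$ and let the outcome be Pareto efficient. Step 3 cannot raise its total surplus. Hence $\phi\le\bar w$ almost everywhere, \eqref{eq:total} is an equality, and $Q=Q_\phi$ wherever $\phi>0$. The payoff pair is that of the profile $\phi$, and is efficient in $\mathcal V_1$ by (i). Under the stated curvature bound, Theorem~1 of \citet{Kyr} says that a unique scalar market generates each efficient pair, and that its profile is positive. Thus $Q=Q_\phi$ almost everywhere, and this is the quantile function of that market. Equality in \eqref{eq:total} then requires $\theta\cdot x=r\|x\|$ almost surely. It also requires $r$ and $\|x\|$ to be comonotone, so their joint law is that of $(Q_\phi(v),q(\phi(v)))$ for uniform $v$. This proves (iii).
\end{proof}

\end{document}
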